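\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\title{Rigorous asymptotics of the buckling pressure of spherical shells with random imperfections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the buckling pressure $p_*$ of a spherical shell whose shape is perturbed by a small stationary random field. The shell is described by the nonlinear shallow shell equations on a periodic cell of side $L$, with no symmetry assumptions and no truncation of modes. If $p_c$ is the classical pressure and $\delta^2$ is the spectral density of the imperfection at the critical wave number, we prove that $1-p_*/p_c\sim(\delta^2\log N/\gamma)^{1/3}$, where $N=\delta^{1/3}L^2$. The constant $\gamma$ is given by a variational problem for three resonant waves, and is the same for Gaussian fields and for randomly placed dimples. For Gaussian fields we also find the sharp exponential rate of the probability of buckling at lower pressures. The central step is a deterministic weakest link criterion, in which the links are labeled by position and orientation.
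\end{abstract}

\section{Introduction}
\label{sec:intro}
The buckling pressure of a spherical shell with one known defect can now be predicted with high accuracy \cite{lee16}. A manufactured shell, however, has many defects, and only their statistics are known. The problem of deducing the statistics of the buckling load from those of the shape goes back to Bolotin \cite{bol58}. For spherical shells with many defects it is described as open in \cite{dgyr23}. In this paper we solve it for small imperfections, in the periodic shallow shell model of Hutchinson \cite{hut67}.

We show that the ratio $\lambda_*$ of the buckling pressure to the classical value \cite{zoe15}, known as the knockdown factor, satisfies
\begin{equation}
\label{law}
1-\lambda_*\sim\left(\frac{\delta^2\log N}{\gamma}\right)^{1/3},\qquad N=\delta^{1/3}L^2 .
\end{equation}
Here $\delta^2$ is the spectral density of the imperfection on the circle of critical wave vectors, $L^2$ is the dimensionless area of the shell, and $\gamma$ is an absolute constant. For Gaussian imperfections the probability of buckling at a smaller load $\lambda$ is $N\exp(-\gamma(1-\lambda)^3/\delta^2)$, to leading order in the exponent.

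The sensitivity of shells to imperfections has been a concern of engineers since the thesis of Koiter \cite{koi45}. For the sphere it was traced in \cite{hut67} to the quadratic interaction of critical modes whose wave vectors form an equilateral triangle. That analysis involves finitely many modes and an imperfection of the same shape. Random fields were treated by Amazigo \cite{ama69} and Fersht \cite{fer68} for cylinders with axisymmetric imperfections, where the problem is one-dimensional. In particular, an approximate closure in \cite{ama69} singles out the spectral density at the critical wave number as the relevant parameter. For spheres the most complete results are computational. Simulations of shells with many dimples produce extreme value statistics \cite{dgyr23}, and show that among deep, well separated defects the worst one sets the load \cite{dcayr25}. Weakest link models were built on such simulations for random fields in \cite{bbl24} and for non-interacting defects in \cite{bud26}. In these models the weakest link property is a hypothesis. We are not aware of an earlier derivation of this property, or of a law of the form (\ref{law}), from the shell equations.

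Our approach is to examine the second variation of the energy along the branch of equilibria that starts at the unloaded state. This branch is not explicit, and near the buckling load it is not close to the linear response. We view it through a window of size $(1-\lambda)^{-1/2}$, retaining one triangle of wave vectors. Through almost every window we see nothing in the limit. Through a few exceptional ones we see a solution of a system of three amplitude equations with a square integrable load. We prove that the shell buckles when, and only when, one of these systems does. The slow variables are those of pattern formation theory \cite{newh69}. The idea that a rare fluctuation of optimal shape governs a threshold is familiar from disordered systems \cite{hala66}, and the description of the exceptional limits by a ball in $L^2$ is in the spirit of Strassen's law \cite{str64}.

Section~\ref{sec:model} contains the equations, the definition of the buckling load and the main theorems. In Section~\ref{sec:three} we study the amplitude equations and define $\gamma$. The proof of a Liouville theorem for these equations is postponed to Appendix~\ref{app:L}. In Section~\ref{sec:est} we obtain estimates for the shell equations that do not depend on the size of the shell, and in Section~\ref{sec:link} we use them to prove the weakest link criterion. The criterion is applied to Gaussian fields in Section~\ref{sec:gauss} and to dimples in Section~\ref{sec:dimples}. In Section~\ref{sec:disc} we interpret the results and state their limitations.

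\section{Buckling of imperfect spherical shells}
\label{sec:model}
Consider a shell of radius $R$, thickness $h$, Young's modulus $E$ and Poisson's ratio $\nu$ under the external pressure $\lambda p_c$, and let
\[
p_c=\frac{2E}{\sqrt{3(1-\nu^2)}}\frac{h^2}{R^2},\qquad \ell=\frac{\sqrt{Rh}}{(12(1-\nu^2))^{1/4}} .
\]
We measure distances along the shell in units of $\ell$, inward normal displacements in units of $\ell^2/R$, and the Airy stress function in units of the flexural rigidity. The imperfection $z$ is the stress-free deviation of the midsurface from the sphere. It is a smooth function on $\T_L=\R^2/L\Z^2$. The deviations $w$ and $f$ of the displacement and of the stress function from the uniform membrane state satisfy \cite{hut67}
\begin{align}
\Delta^2w+2\lambda\Delta(w+z)-\Delta f&=[f,w+z],\label{eqw}\\
\Delta^2f+\Delta w&=-[w,z+\tfrac12w],\label{eqf}
\end{align}
where $[u,v]=u_{,11}v_{,22}+u_{,22}v_{,11}-2u_{,12}v_{,12}$. Additive constants play no role, and we take $w$, $f$ and their variations in $H^2(\T_L)$ with zero mean. We recall that $\int u[v,w]$ is symmetric in its three arguments, and that
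\begin{equation}
\label{bracket}
\widehat{[u,v]}(k)=(k^\perp\otimes k^\perp):\widehat{\nabla u\otimes\nabla v}(k).
\end{equation}

If $f$ is determined by (\ref{eqf}), then (\ref{eqw}) is the Euler--Lagrange equation of the energy
$\frac12\int(|\Delta w|^2+|\Delta f|^2-2\lambda|\nabla(w+z)|^2)$. Its second variation is
\begin{equation}
\label{secvar}
Q(v)=\int_{\T_L}\left\{|\Delta v|^2-2\lambda|\nabla v|^2+|\Delta\phi|^2-f[v,v]\right\}dx,
\end{equation}
where $\phi$ is found from the second of the linearized equations
\begin{equation}
\label{lin}
\Delta^2v+2\lambda\Delta v-\Delta\phi=[\phi,w+z]+[f,v],\qquad
\Delta^2\phi+\Delta v=-[v,w+z].
\end{equation}
An equilibrium is \emph{stable} if $Q(v)>0$ for all $v\ne0$, and \emph{semistable} if $Q\ge0$. For $\lambda=0$ the state $w=f=0$ is a stable equilibrium.

\begin{definition}
The \textbf{buckling load} $\lambda_*=\lambda_*(z)$ is the supremum of all $\lambda_0$ for which there is a continuous branch of stable equilibria $w_\lambda$, $0\le\lambda\le\lambda_0$, with $w_0=0$.
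\end{definition}

We write $U=(\nabla w,\nabla f)$ and $U'=(\nabla v,\nabla\phi)$.

\begin{lemma}
\label{lem:branch}
The branch is unique on $[0,\lambda_*)$ and continuous in every Sobolev norm. If $\lambda_*<\infty$ and $U$ is bounded in $L^\infty$ along the branch, then along a sequence $\lambda\uparrow\lambda_*$ it converges in $C^\infty$ to a semistable equilibrium at which (\ref{lin}) has a smooth nonzero solution.
\end{lemma}
\begin{proof}
The form $Q$ is a compact perturbation of $\int|\Delta v|^2$. Hence the implicit function theorem applies at every stable equilibrium, which gives uniqueness. By (\ref{bracket}), applying $\nabla\Delta^{-2}$ to the equations represents $U$ as the image of a quadratic polynomial in $U$ under an operator of order $-1$. Thus bounds in $L^p$ for all $p<\infty$ imply bounds in all Sobolev norms. This proves continuity and the existence of the limit. The limit is semistable. It is not stable, since otherwise the branch would extend beyond $\lambda_*$. A null vector of $Q\ge0$ solves (\ref{lin}).
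\end{proof}
The implicit function theorem also shows that $\lambda_*$ is lower semicontinuous in $z$, and hence measurable.

We now let $z$ be random, with covariance
\begin{equation}
\label{cov}
\operatorname{Cov}(z(x),z(x'))=\frac{\delta^2}{L^2}\sum_{k\in(2\pi/L)\Z^2}S(k)e^{ik\cdot(x-x')} .
\end{equation}
The function $S\ge0$ is fixed, even and continuous, decays faster than any power, and equals $1$ on the circle $|k|=1$. For an isotropic spectrum that does not vanish on this circle, the last condition is just the definition of $\delta$. All limits are taken in the regime
\begin{equation}
\label{regime}
\delta\to0,\qquad \delta^{1/3}L\ge1,\qquad \delta^2\log L\to0 .
\end{equation}
The second condition makes the shell larger than the window described in the Introduction, and the third makes the right-hand side of (\ref{law}) small. The number $N=\delta^{1/3}L^2$ satisfies $L\le N\le L^2$ and tends to infinity. The constant $\gamma$ below is defined in (\ref{gamma}), and $1<\gamma<13$.

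\begin{theorem}[Gaussian imperfections]
\label{th:main}
Let $z$ be a centered Gaussian field satisfying (\ref{cov}), and assume (\ref{regime}).
\begin{itemize}
\item[(i)] The ratio $\dfrac{\gamma(1-\lambda_*)^3}{\delta^2\log N}$ converges to $1$ in probability.
\item[(ii)] If $\lambda\to1$ in such a way that $I=\gamma(1-\lambda)^3/\delta^2\ge\log N$, then
\[
\log\PP(\lambda_*\le\lambda)=\log N-I+o(I).
\]
\end{itemize}
\end{theorem}

In our second model the shell is covered with dimples:
\begin{equation}
\label{dimples}
z(x)=\delta\sum_i\alpha_i\sum_{n\in L\Z^2}\zeta(x-x_i+n).
\end{equation}
Here $\{x_i\}$ is a Poisson process of fixed intensity $\varrho$ on $\T_L$, the depths $\alpha_i$ are independent copies of a bounded random variable $\alpha$, independent of $\{x_i\}$, and $\zeta$ is a real radial Schwartz function. Then (\ref{cov}) holds with $S=\varrho\,\EE\alpha^2|\widehat\zeta|^2$, and we assume again that $S=1$ on the unit circle.

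\begin{theorem}[Dimples]
\label{th:dimples}
Assume (\ref{regime}) and $\delta(\log L)^{11}\to0$. Then part (i) of Theorem~\ref{th:main} holds for the imperfection (\ref{dimples}).
\end{theorem}

Throughout, $\|\cdot\|$ is the $L^2$ norm, $\jb{t}=(1+|t|^2)^{1/2}$, $D=-i\nabla$, and $\widehat u(k)=\int ue^{-ik\cdot x}dx$. Functions on $\T_L$ are identified with periodic functions on $\R^2$. Constants $C$ and $c$ never depend on $\delta$, $L$ or $\lambda$, nor on the scale $\eps$ introduced in Section~\ref{sec:est}.

\section{The three-wave problem}
\label{sec:three}
Let $k_j=(\cos\frac{2\pi j}{3},\sin\frac{2\pi j}{3})$ and $\partial_j=k_j\cdot\nabla$, with $j$ taken modulo 3, so that $k_1+k_2+k_3=0$. For triples $A=(A_1,A_2,A_3)$ of complex functions of $X\in\R^2$ we set $(A,V)=\re\sum_j\int A_j\overline{V_j}\,dX$ and
\[
(\CL A)_j=A_j-\partial_j^2A_j,\qquad
B(A,V)_j=\tfrac12\left(\overline{A_{j+1}V_{j+2}}+\overline{A_{j+2}V_{j+1}}\right).
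\]
The form $(B(A,V),W)$ is symmetric in all its arguments. The amplitude equations and their linearization are
\begin{equation}
\label{three}
\CL A-B(A,A)=F,\qquad H_A=\CL-2B(A,\cdot).
\end{equation}

\subsection{The critical load}
Let $\CH$ be the real Hilbert space with the norm $\|A\|_\CH^2=\sum_j(\|A_j\|^2+\|\partial_jA_j\|^2)$. Each component has a derivative in one direction only, but the directions are transversal.

\begin{lemma}
\label{lem:B}
The map $B:\CH\times\CH\to L^2$ is bounded and sequentially continuous in the weak topologies, and $\|B(A,A)\|\le c_0\|A\|_\CH^2$ with $c_0^2=1/(6\sqrt3)$.
\end{lemma}
\begin{proof}
For $u\in L^2$, the integral $\int uA_2V_3$ is a bilinear form in $\jb{k_2\cdot\xi'}\widehat A_2(\xi')$ and $\jb{k_3\cdot\xi''}\widehat V_3(\xi'')$ with the kernel
\[
(2\pi)^{-4}\,\widehat u(-\xi'-\xi'')\jb{k_2\cdot\xi'}^{-1}\jb{k_3\cdot\xi''}^{-1}.
\]
Integrating first with $\xi'+\xi''$ fixed, and using $|k_2\times k_3|=\sqrt3/2$, we find that the squared $L^2$ norm of the kernel is $(2\pi)^{-8}(2\pi^2/\sqrt3)\|\widehat u\|^2$. Thus the form is Hilbert--Schmidt, which gives weak continuity, and
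\[
\|A_2V_3\|^2\le\frac1{2\sqrt3}(\|A_2\|^2+\|\partial_2A_2\|^2)(\|V_3\|^2+\|\partial_3V_3\|^2).
\]
It remains to sum over the three pairs of indices.
\end{proof}

We call $A\in\CH$ \emph{semistable} if $H_A\ge0$, and \emph{marginal} if in addition $H_A$ has a nontrivial kernel. By Lemma~\ref{lem:B} the operator $H_A:\CH\to\CH^*$ is a compact perturbation of $\CL$. It is therefore coercive whenever $A$ is semistable and not marginal. We define
\begin{equation}
\label{gamma}
s_*=\inf\{\|\CL A-B(A,A)\|:\ A\in\CH\text{ is marginal}\},\qquad \gamma=\frac{128}{81}s_*^2 .
\end{equation}
Equation (\ref{three}) can be written as $H_{A/2}A=F$, and $H_{A/2}=\frac12(\CL+H_A)$. Hence every semistable solution satisfies
\begin{equation}
\label{apriori}
\|A\|_\CH\le2\|F\|.
\end{equation}

Let us verify that $1<\gamma<13$. If $A$ is marginal, $H_AV=0$ and $\|V\|_\CH=1$, then $1=2(B(V,V),A)\le4c_0\|F\|$. Thus $\gamma\ge16\sqrt3/27>1$. For $A_j=te^{-|X|^2/4}$ we compute
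\[
(H_AA,A)=\pi t^2\left(\tfrac{15}{2}-8t\right),\qquad
\|\CL A-B(A,A)\|^2=3\pi t^2\left(\tfrac{27}{8}-\tfrac{32}{9}t+t^2\right).
\]
This triple is marginal for some $0<t\le15/16$, whence $s_*^2<8$ and $\gamma<13$.

\begin{definition}
A load $F\in L^2$ is \textbf{sustainable} if (\ref{three}) has a semistable solution in $\CH$.
\end{definition}

The next theorem shows that the loss of stability at $s_*$ cannot be undone by a small perturbation. It needs no assumption on the type of the bifurcation.

\begin{theorem}
\label{th:crit}
The set of sustainable loads is closed in $L^2$ and contains the ball $\|F\|<s_*$. It contains no larger ball centered at the origin.
\end{theorem}
\begin{proof}
Closedness follows from (\ref{apriori}) and the weak continuity of $B$. If $\|F\|<s_*$, a semistable solution for the load $tF$, $0\le t\le1$, is not marginal. By the implicit function theorem the set of $t\in[0,1]$ for which $tF$ is sustainable is open. It is also closed and contains $0$, so $F$ is sustainable.

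Now let $A^0$ be marginal, with load $F^0\in L^2$ and null vector $V\ne0$. Set $G=B(V,V)\in L^2$. Then $G\ne0$, because $2(G,A^0)=\|V\|^2_\CH$. We claim that $F^0+\tau G$ is not sustainable for any $\tau>0$. Indeed, if $A=A^0+W$ is a semistable solution for this load, then
\begin{equation}
\label{diff}
(H_A+H_{A^0})W=2\tau G .
\end{equation}
Pairing with $W$ and using the symmetry of $B$ we obtain
\[
(H_AW,W)+(H_{A^0}W,W)=2\tau(B(W,V),V)=-\tau(H_AV,V)\le0 .
\]
Both operators are nonnegative, so $H_AW=H_{A^0}W=0$, contrary to (\ref{diff}). The theorem follows, since $\|F^0+\tau G\|$ can be made arbitrarily close to $s_*$.
\end{proof}

\subsection{Solutions of infinite energy}
The limits of shell equilibria will not belong to $\CH$ a priori. To describe them we use norms of modulation space type \cite{gro01}. Fix a smooth radial function $\chi\ge0$, supported in the unit disc, with $\int\chi=1$. For a tempered distribution $u$ let
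\[
P_\xi u=\chi(D-\xi)u,\qquad u^\sharp(\xi)=\|P_\xi u\|_{L^\infty}.
\]
Then $u=\int P_\xi u\,d\xi$ and $\int\|P_\xi u\|^2d\xi=\|\chi\|^2\|u\|^2$. Products are given by
\begin{equation}
\label{prod}
P_\xi(uv)=\iint_{|\xi'+\xi''-\xi|\le3}P_\xi(P_{\xi'}u\,P_{\xi''}v)\,d\xi'd\xi'' .
\end{equation}
If $\Phi$ is a Schwartz function, then $P_\xi\Phi$ decays rapidly in $\xi$, both in $L^1$ and in $L^2$. Therefore
\begin{equation}
\label{local}
\left|\int u\Phi\right|\le C_\Phi\int\jb{\xi}^{-4}u^\sharp(\xi)d\xi,\qquad
\|P_\xi(\Phi u)\|\le C_\Phi\int\jb{\xi-\xi'}^{-4}u^\sharp(\xi')d\xi',
\end{equation}
where $C_\Phi$ is a Schwartz seminorm. In particular, a sequence with uniformly bounded $u^\sharp$ has a subsequence that converges in $\CS'$. Along this subsequence $P_\xi u(X)$ converges locally uniformly in $(\xi,X)$.

Let $\CX$ be the space of triples such that $A_j^\sharp(\xi)\le C\jb{k_j\cdot\xi}^{-2}$ for some $C$. For $A,V\in\CX$ and $j\ne l$ the integral (\ref{prod}) for $A_jV_l$ converges absolutely in $L^\infty$ and is bounded in $\xi$, by transversality. This defines $B(A,V)\in\CS'$. Approximation by frequency truncations shows that the definition agrees with the earlier one on $\CH\cap\CX$.

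\begin{theorem}
\label{th:L}
Suppose that $A,W\in\CX$ and $H_AW\in L^2$. If $(H_AV,V)\ge c\|V\|_\CH^2$ for some $c>0$ and all $V\in C_c^\infty$, then $W\in\CH$.
\end{theorem}
The proof is given in Appendix~\ref{app:L}. We will use the theorem in the following form, where $\CL_a=\CL+a^2-1$.

\begin{corollary}
\label{cor:L}
Let $a\ge1$ and $F\in L^2$. Suppose that $A\in\CX$ satisfies
\begin{equation}
\label{limit}
\CL_aA-B(A,A)=F,\qquad (\CL_aV,V)\ge2(B(A,V),V)\quad\text{for all }V\in C_c^\infty .
\end{equation}
Then $A\in\CH$, and with an absolute constant $C$
\begin{equation}
\label{Abound}
A_j^\sharp(\xi)\le C(\|F\|+\|F\|^2)\jb{k_j\cdot\xi}^{-2}.
\end{equation}
If $\|F\|<s_*$, then the equation $\CL_aV=2B(A,V)$ has no nonzero solution in $\CX$.
\end{corollary}
\begin{proof}
Let first $a=1$. Theorem~\ref{th:L}, applied to $H_{A/2}A=F$, gives $A\in\CH$. If $\|F\|<s_*$, then $H_A$ is coercive. By the same theorem a null vector $V\in\CX$ lies in $\CH$, and so it vanishes. The substitution $A(X)=a^2\widetilde A(aX)$, $F(X)=a^4\widetilde F(aX)$ reduces the general case to this one, since dilations preserve $\CX$ and $\|\widetilde F\|=a^{-3}\|F\|$. Finally, (\ref{apriori}) holds for all $a\ge1$ with the same proof. Hence $\|\CL_aA\|\le\|F\|+4c_0\|F\|^2$, and (\ref{Abound}) follows from $\|P_\xi u\|_{L^\infty}\le C\|P_\xi u\|$.
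\end{proof}

\section{Estimates near the critical circle}
\label{sec:est}
We return to the shell. Let $0<\eps<1/10$, and write the loads $0\le\lambda\le1-2\eps^2$ as
\begin{equation}
\label{adef}
\lambda=1-2a^2\eps^2,\qquad a\ge1 .
\end{equation}
For functions of $x$ we localize frequencies at the scale $\eps$, setting $P_k=\chi((D-k)/\eps)$ and $u^\sharp(k)=\|P_ku\|_{L^\infty}$. Define
\[
d(k)=\left\langle\frac{|k|-1}{\eps}\right\rangle,\qquad m(k)=\frac{\eps^2}{d(k)^{4/3}\jb{k}},
\]
\[
\|u\|_m=\sup_k\frac{u^\sharp(k)}{m(k)},\qquad |z|_\eps=\sup_k\frac{\jb{k}^4z^\sharp(k)}{\eps^4}.
\]
Both norms are invariant under rigid motions of the plane. Estimating the $L^1$ norm of the kernel of a localized Fourier multiplier $b$ we get
\begin{equation}
\label{mult}
(b(D)u)^\sharp(k)\le Cu^\sharp(k)\max_{|\beta|\le3}\ \sup_{|k'-k|\le2\eps}\eps^{|\beta|}|\partial^\beta b(k')| .
\end{equation}
The weight $m$ changes by a bounded factor over distances of order $\eps$, and $d\le C\jb k/\eps$. Hence (\ref{prod}) and (\ref{mult}) give
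\begin{equation}
\label{prodm}
(uv)^\sharp\le C\|u\|_m\|v\|_m\,\eps^{-2}\,m*m,\qquad \|\nabla z\|_m\le C\eps^{2/3}|z|_\eps .
\end{equation}

\begin{lemma}
\label{lem:conv}
We have
\[
\eps^{-2}\int m(k')m(k-k')dk'\le
\begin{cases}
C\eps^4(|k|+\eps)^{-1},&|k|\le3/2,\\
C\eps^{7/2}|k|^{-7/3},&|k|\ge3/2 .
\end{cases}
\]
If $k=k_1+\eps\xi$ with $\xi$ in a fixed bounded set, and $\eps$ is small, then the points $k'$ at distance more than $t\eps$ from both $-k_2$ and $-k_3$ contribute at most $C(t^{-1/3}+\eps^{1/3})\eps^4$.
\end{lemma}
\begin{proof}
Outside the annulus $||k'|-1|\le1/10$ we have $m(k')\le C\eps^{10/3}\jb{k'}^{-7/3}$, while the integral of $m$ over the annulus is $O(\eps^3)$. Thus the region where $k'$ or $k-k'$ is outside the annulus contributes at most $C\eps^{13/3}\jb k^{-7/3}$.

We split the remaining region, which is empty for $|k|>3$, into the sets
\[
b_1\le d(k')<2b_1,\qquad b_2\le d(k-k')<2b_2,\qquad b_1,b_2\in\{1,2,4,\dots\}.
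\]
By symmetry we may assume $b_1\le b_2$. The radius $|k'|$ ranges over a set of length $O(b_1\eps)$. For fixed $|k'|$, the cosine
\[
\frac{|k|^2+|k'|^2-|k-k'|^2}{2|k||k'|}
\]
of the angle between $k'$ and $k$ ranges over an interval of length $O(b_2\eps/|k|)$. If $100b_2\eps\le|k|\le3/2$, this cosine is at most $9/10$ in absolute value, and the angle is confined to a set of measure $O(b_2\eps/|k|)$. For smaller $|k|$ we bound that measure by $2\pi$, and for $|k|\ge3/2$ by $C(b_2\eps)^{1/2}$. The area of our set is therefore at most $Cb_1b_2\eps^2/(|k|+\eps)$ for $|k|\le3/2$, and at most $Cb_1b_2\eps^{3/2}$ for $|k|\ge3/2$. The integrand is at most $\eps^4(b_1b_2)^{-4/3}$, and summation proves the estimate.

The unit circles centered at $0$ and $k_1$ meet transversally at $-k_2$ and $-k_3$. Hence, in the last statement, the distance from $k'$ to the nearer of these points is at most $C\eps b_2$. Only the terms with $b_2\ge ct$ remain, and their sum is $O(t^{-1/3}\eps^4)$.
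\end{proof}

The convolution is large near $k=0$. The next lemma uses the divergence structure (\ref{bracket}) to cancel this singularity. For the same reason no factor $\log L$ arises from the long range of the membrane stresses.

\begin{lemma}
\label{lem:gain}
Let $|z|_\eps\le\Lambda$, and let $(w,f)$ be an equilibrium at the load (\ref{adef}) with $\|U\|_m\le M$. Then, with $C=C(\Lambda,M)$,
\begin{equation}
\label{gain}
U^\sharp(k)\le\frac{Cm(k)}{(d(k)+a)^{1/6}}\quad\text{for all }k,\qquad
U^\sharp(k)\le\frac{C\eps^2}{d(k)^{2}}\quad\text{for }|k|\le\frac32 .
\end{equation}
The same estimates hold for every solution $U'$ of (\ref{lin}) with $\|U'\|_m\le1$.
\end{lemma}
\begin{proof}
Let $g_1$ and $g_2$ be the right-hand sides of (\ref{eqw}) and (\ref{eqf}). For $k\ne0$,
\[
\widehat w=\frac{2\lambda|k|^2\widehat z+\widehat g_1-|k|^{-2}\widehat g_2}{K(k)},\qquad
\widehat f=\frac{2\lambda\widehat z+|k|^{-2}\widehat g_1+(1-2\lambda|k|^{-2})\widehat g_2}{K(k)},
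\]
where
\[
K(k)=(|k|^2-1)^2+4a^2\eps^2|k|^2\ge c\,\eps^2(d+a)^2\jb k^2,\qquad \eps^{|\beta|}|\partial^\beta K|\le CK .
\]
By (\ref{mult}), the terms with $\widehat z$ contribute at most $C\Lambda\eps^2(d+a)^{-2}\jb k^{-3}$ to $U^\sharp$. By (\ref{bracket}), the remaining terms of $U$ are obtained from products of components of $U$ and $\nabla z$ by the multipliers $q(k)/K(k)$ and $q(k)/(|k|^2K(k))$, where $q$ is a cubic form. These multipliers increase $u^\sharp(k)$ by a factor of at most
\[
\frac{C(|k|+\eps)}{\eps^2(d+a)^2}.
\]
This follows from (\ref{mult}), except for the factor $q(k)/|k|^2$ when $|k|\le4\eps$. That factor is homogeneous of degree one. Its smooth dyadic piece at $|k|\sim2^{-n}\eps$ has a kernel of $L^1$ norm $O(2^{-n}\eps)$, and summation over $n$ gives the required bound $O(\eps)$.

We now use (\ref{prodm}) and Lemma~\ref{lem:conv}. For $|k|\le3/2$ the quadratic terms contribute at most $C\eps^2(d+a)^{-2}$. For $|k|\ge3/2$ both $d$ and $d+a$ are comparable to $|k|/\eps$, and the contribution is at most $C\eps^{7/2}|k|^{-10/3}\le Cmd^{-1/6}$. This proves (\ref{gain}). The proof for (\ref{lin}) is the same, without the terms with $\widehat z$.
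\end{proof}

\section{The weakest link criterion}
\label{sec:link}
A \emph{frame} is an element $\omega=(y,\theta)$ of the finite set
\[
\Omega=\left(\eps^{-1}\Z^2\cap[0,L)^2\right)\times\left(\eps\Z\cap[0,2\pi)\right).
\]
When $\eps L\ge1$ the number of frames is comparable to $\eps L^2$. Let $O_\theta$ be the rotation through $\theta$. The envelopes of a function $u$ and the load seen in the frame $\omega$ are
\[
(E_ju)(X)=u(y+O_\theta X/\eps)\,e^{-ik_j\cdot X/\eps},\qquad F_j^\omega=\frac{9}{32\eps^4}E_jz .
\]
Fix a sequence $V^1,V^2,\dots$ of Schwartz triples with compactly supported Fourier transforms and $\|V^i\|=1$, which is dense, in the Schwartz topology, among the Schwartz triples of unit $L^2$ norm. Let
\[
Y_i=\max_{\omega\in\Omega}(F^\omega,V^i),\qquad
\CG(s,\Lambda,J)=\{z:\ |z|_\eps\le\Lambda,\ Y_i\le s\text{ for }i=1,\dots,J\}.
\]
The following theorem involves no probability. It decides whether the shell has buckled from the largest values of linear functionals of its shape.

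\begin{theorem}[Weakest link criterion]
\label{th:link}~
\begin{itemize}
\item[(i)] Let $0<s<s_*$ and $\Lambda>0$. There is $J$ such that if $\eps\le1/J$, $\eps L\ge J$ and $z\in\CG(s,\Lambda,J)$, then $\lambda_*>1-2\eps^2$.
\item[(ii)] Let $s>s_*$. There are an index $i_0$ and numbers $s_*\le s_1<s_2<s$ with the following property. For every $\Lambda>0$ there is $J$ such that if $\eps\le1/J$, $\eps L\ge J$, $z\in\CG(s_2,\Lambda,J)$ and $Y_{i_0}\ge s_1$, then $\lambda_*\le1-2\eps^2$.
\end{itemize}
\end{theorem}

\subsection{Passage to the three-wave problem}
We work with sequences, whose index is suppressed. Gradients are expressed in the coordinates of the frame.

\begin{lemma}
\label{lem:limit}
Let $\eps\to0$, $\eps L\to\infty$ and $|z|_\eps\le\Lambda$. Consider semistable equilibria with $\|U\|_m\le M$, at loads (\ref{adef}) for which $a$ has a finite limit, again denoted by $a$. For any choice of frames there is a subsequence along which, in $\CS'$,
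\begin{equation}
\label{conv}
F^\omega\to F,\qquad \eps^{-2}E_j\nabla w\to\tfrac{16}{9}ik_jA_j,\qquad \eps^{-2}E_j\nabla f\to\tfrac{16}{9}ik_jA_j ,
\end{equation}
where $A\in\CX$ satisfies (\ref{limit}). If $(v,\phi)$ are solutions of (\ref{lin}) with $\|U'\|_m\le1$, then along a further subsequence they converge in the same sense to a triple $V\in\CX$, and $\CL_aV=2B(A,V)$.
\end{lemma}
\begin{proof}
The orientation of the period lattice plays no role below. After a rigid motion we may therefore assume that $\omega=(0,0)$. Then
\[
(E_ju)^\sharp(\xi)=u^\sharp(k_j+\eps\xi),\qquad E_jb(D)=b(k_j+\eps D)E_j .
\]

\textbf{Step 1.} The ${}^\sharp$-functions of all the sequences in (\ref{conv}) are uniformly bounded, so the limits exist along a subsequence. Since $\nabla w$ is curl-free, its limit is parallel to $k_j$, and this defines $A_j$. The second estimate in (\ref{gain}) and the convergence $d(k_j+\eps\xi)\to\jb{k_j\cdot\xi}$ show that $A\in\CX$.

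In Steps 1--3 we test against Schwartz functions with compactly supported Fourier transforms, which are dense in $\CS$. On such functions $b(k_j+\eps D)\to b(k_j)$ for every $b$ that is smooth near $k_j$. In this sense $\eps^{-2}E_jw\to\frac{16}9A_j$. By (\ref{prodm}) and Lemma~\ref{lem:conv}, the envelopes of all brackets in (\ref{eqw}), (\ref{eqf}) are $O(\eps^4)$, and those of the brackets containing $z$ are $o(\eps^4)$. Equation (\ref{eqf}) then gives $\eps^{-2}E_j(f-w)\to0$. This proves (\ref{conv}).

\textbf{Step 2.} We compute the limit of $\eps^{-4}E_1(\nabla f\otimes\nabla w)$ from (\ref{prod}). By the last statement of Lemma~\ref{lem:conv}, up to an error $O(t^{-1/3}+\eps^{1/3})$ we may restrict the frequency of the first factor to the discs of radius $t\eps$ around $-k_2$ and $-k_3$. The frequency of the second factor is then within $(t+C)\eps$ of $-k_3$ or $-k_2$, respectively. Since $w$ and $f$ are real, (\ref{conv}) implies that both localized factors converge pointwise and boundedly after rescaling. We use dominated convergence as $\eps\to0$, and then let $t\to\infty$. The limit is
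\[
-\left(\tfrac{16}{9}\right)^2(k_2\otimes k_3+k_3\otimes k_2)\overline{A_2A_3}.
\]
The same argument applies to the other indices and to $\nabla w\otimes\nabla w$. As $(k_1^\perp\cdot k_2)(k_1^\perp\cdot k_3)=-3/4$, formula (\ref{bracket}) shows that both $\eps^{-4}E_j[f,w]$ and $\eps^{-4}E_j[w,w]$ converge to $\frac32(\frac{16}9)^2B(A,A)_j$.

\textbf{Step 3.} Applying $\Delta$ to (\ref{eqw}) and adding (\ref{eqf}) we obtain
\[
-\Delta K(D)w=2\lambda\Delta^2z-\Delta[f,w+z]+[w,z+\tfrac12w].
\]
We apply $\eps^{-4}E_j$ and note that $\eps^{-2}K(k_j+\eps\xi)\to4(a^2+(k_j\cdot\xi)^2)$. The result is
\[
\tfrac{64}{9}\CL_aA=\tfrac{64}{9}F+\tfrac94\left(\tfrac{16}{9}\right)^2B(A,A),
\]
which is the equation in (\ref{limit}). Steps 1--3 apply equally to (\ref{lin}). The right-hand side is then $-\Delta([\phi,w+z]+[f,v])+[v,w+z]$, and we get $\CL_aV=2B(A,V)$.

\textbf{Step 4.} It remains to pass to the limit in the second variation. For $V\in C_c^\infty$ let
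\[
\psi(x)=\re\sum_jV_j(\eps x)e^{ik_j\cdot x},\qquad v=-\Delta\psi .
\]
Since $\eps L\to\infty$, these functions are eventually supported in one period cell, and we extend them periodically. In (\ref{secvar}) we have $\Delta\phi=-v-g$, where $g=\Delta^{-1}[v,w+z]$. Therefore
\begin{equation}
\label{Qexp}
Q(v)=\|\Delta v+v\|^2+4a^2\eps^2\|\nabla v\|^2-2\int(w+z)[v,\psi]-\int f[v,v]+\|g\|^2 .
\end{equation}
The sum of the first two terms converges to $2(\CL_aV,V)$.

Next, $\int w[v,\psi]=-\int\nabla w\cdot(\operatorname{cof}\nabla^2v)\nabla\psi$ is a finite sum of integrals
\[
\int\eps^{-2}(\nabla w)(X/\eps)\cdot\Phi_\eps(X)e^{i\kappa\cdot X/\eps}dX,\qquad \kappa=\pm k_j\pm k_l ,
\]
in which $\Phi_\eps$ converges in $C_c^\infty$. If $|\kappa|\ne1$, then $\eps^{-2}m(\eps\xi-\kappa)$ is bounded and tends to zero pointwise, so the integral tends to zero by (\ref{local}). The other integrals have $\kappa=\pm(k_{j+1}+k_{j+2})=\mp k_j$, and their limits are given by (\ref{conv}). To leading order the coefficient of $e^{-ik_j\cdot x}$ in $[v,\psi]$ is $\frac38V_{j+1}V_{j+2}$. Hence
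\[
\int w[v,\psi]\to2\cdot\frac{16}{9}\cdot\frac38\re\sum_j\int A_jV_{j+1}V_{j+2}=\frac43(B(A,V),V).
\]
The integral $\int f[v,v]$ has the same limit, and $\int z[v,\psi]\to0$ because $\|\nabla z\|_m\to0$.

Finally, $\|g\|\le\|\nabla v\otimes\nabla(w+z)\|$ by (\ref{bracket}), and $|\nabla v(x)|\le\Phi(\eps x)$ for a fixed $\Phi\in C_c^\infty$. The second estimate in (\ref{local}), applied in the variable $X=\eps x$, and Young's inequality give
\[
\|g\|^2\le C\eps^{-4}\int m(k)^2dk\le C\eps .
\]
Thus $0\le Q(v)\to2(\CL_aV,V)-4(B(A,V),V)$, which is the inequality in (\ref{limit}).
\end{proof}

\subsection{Proof of Theorem~\ref{th:link}}
We argue by contradiction. Consider a sequence with $J\to\infty$, $\eps\le1/J$, $\eps L\ge J$ and $z\in\CG(s,\Lambda,J)$, where for the moment $s>0$ is arbitrary. For any choice of frames, every limit $F$ of $F^\omega$ satisfies $(F,V^i)\le s$ for all $i$. Hence
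\begin{equation}
\label{ball}
F\in L^2,\qquad\|F\|\le s .
\end{equation}

\textbf{Step 1.} We show that the norm $\|\cdot\|_m$ is not lost in the limit if the frames are chosen well. Suppose that $\|U\|_m=M>0$ for a sequence of semistable equilibria at loads (\ref{adef}). Choose $k$ and $x\in[0,L)^2$ so that $|P_kU(x)|\ge Mm(k)/2$. By (\ref{gain}), the numbers $d(k)$ and $a$ are bounded. Thus there are frames for which $k=O_\theta(k_1+\eps\xi)$ and $x=y+O_\theta X/\eps$ with bounded $\xi$ and $X$. We pass to a subsequence along which $a$, $\xi$ and $X$ converge, and apply Lemma~\ref{lem:limit}. The limit satisfies
\begin{equation}
\label{nonzero}
A_1^\sharp(\xi)\ge cM\jb{k_1\cdot\xi}^{-4/3}
\end{equation}
at some point $\xi$, with an absolute constant $c>0$. In the same way, if $\|U\|_m\le M$ and (\ref{lin}) has solutions with $\|U'\|_m=1$, then $a$ is bounded and the frames can be chosen so that $V\ne0$.

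\textbf{Step 2.} By (\ref{ball}) and (\ref{Abound}), inequality (\ref{nonzero}) implies $M\le C(s+s^2)$, where $C$ is absolute. Fix a larger $M$. Along the branch of stable equilibria $\|U\|_m$ is continuous in $\lambda$ by Lemma~\ref{lem:branch}, and vanishes at $\lambda=0$. Therefore, for all but finitely many terms of our sequence,
\begin{equation}
\label{UM}
\|U\|_m<M\qquad\text{whenever }\lambda<\lambda_*\text{ and }\lambda\le1-2\eps^2 .
\end{equation}

\textbf{Step 3.} Suppose that part (i) fails, so that $s<s_*$ and $\lambda_*\le1-2\eps^2$ along the sequence. Since $m$ is integrable, (\ref{UM}) bounds each branch in $L^\infty$. Lemma~\ref{lem:branch} yields semistable equilibria at the loads $\lambda_*$ with $\|U\|_m\le M$, and solutions of (\ref{lin}), which we normalize by $\|U'\|_m=1$. By Step 1 the limit equation $\CL_aV=2B(A,V)$ has a nonzero solution in $\CX$. This contradicts Corollary~\ref{cor:L}, because $\|F\|<s_*$.

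\textbf{Step 4.} Let $s>s_*$. By Theorem~\ref{th:crit} there is a load $F^1$ with $s_1=\|F^1\|\in[s_*,s)$, and a number $r>0$, such that no load within distance $2r$ of $F^1$ is sustainable. Choose $i_0$ and $s_2\in(s_1,s)$ so that
\[
\|s_1V^{i_0}-F^1\|<r,\qquad s_2^2-s_1^2<r^2 .
\]
Suppose that part (ii) fails. Then we have a sequence as above, with $s_2$ in place of $s$, such that $Y_{i_0}\ge s_1$ and $\lambda_*>1-2\eps^2$. By (\ref{UM}) we can apply Lemma~\ref{lem:limit} to the stable equilibria with $a=1$, in the frames at which $Y_{i_0}$ is attained. The limit $F$ is sustainable by Corollary~\ref{cor:L}. On the other hand, $\|F\|\le s_2$ and $(F,V^{i_0})\ge s_1$, so that $\|F-s_1V^{i_0}\|^2\le s_2^2-s_1^2$. Thus $\|F-F^1\|<2r$, a contradiction. \qed

\section{Buckling load for Gaussian imperfections}
\label{sec:gauss}
Let $\lambda=1-2\eps^2$ and
\[
\sigma^2=\frac{81\,\delta^2}{2048\,\eps^6},\qquad\text{so that}\qquad I=\frac{\gamma(1-\lambda)^3}{\delta^2}=\frac{s_*^2}{2\sigma^2}.
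\]
In this section we assume, in addition to (\ref{regime}), that $\eps\to0$ and that $\sigma^2\log N$ is bounded. Then $\sigma\to0$. Since $\eps=c(\delta/\sigma)^{1/3}$, we also have $\eps L\to\infty$ and $\log(\eps L^2)=\log N+o(\sigma^{-2})$.

\begin{lemma}
\label{lem:sup}
For every $b>0$ there is $\Lambda$ such that $\PP(|z|_\eps>\Lambda)\le e^{-b/\sigma^2}$ for small $\delta$.
\end{lemma}
\begin{proof}
For $k\in\eps\Z^2$ and $y\in\eps^{-1}\Z^2\cap[0,L)^2$ consider the function
\[
Z(X,\xi)=e^{-ik\cdot X/\eps}(P_{k+\eps\xi}z)(y+X/\eps),\qquad(X,\xi)\in[0,1]^4 .
\]
It involves $O(\eps^2L^2)$ Fourier modes. By (\ref{cov}), $Z$ and its first derivatives have standard deviations at most $C\delta\eps\jb k^{-5}=C\sigma\eps^4\jb k^{-5}$. The Sobolev inequality on the unit cube and the Gaussian moment bound give, for all $p\ge5$,
\begin{equation}
\label{moment}
\EE\sup|Z|^p\le\left(C\sqrt p\,\sigma\eps^4\jb k^{-5}\right)^p .
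\end{equation}
Summing over $y$ and $k$ we obtain $\EE|z|_\eps^p\le L^2(C\sqrt p\,\sigma)^p$. With $p=\sigma^{-2}$ this gives $\PP(|z|_\eps>\Lambda)\le L^2(C/\Lambda)^{1/\sigma^2}$. The lemma follows, since $\log L\le\log N\le C\sigma^{-2}$.
\end{proof}

\begin{lemma}
\label{lem:max}
Fix $i$ and $s>0$. Then
\begin{equation}
\label{Ytail}
\log\PP(Y_i\ge s)=\min\left\{0,\ \log N-\frac{s^2}{2\sigma^2}\right\}+o(\sigma^{-2}).
\end{equation}
If $\liminf2\sigma^2\log N>s^2$, then $\PP(Y_i>s)\to1$.
\end{lemma}
\begin{proof}
Write $V=V^i$ and $g_\omega=\sigma^{-1}(F^\omega,V)$. Then
\begin{equation}
\label{gomega}
g_\omega=\frac{9}{32\sigma\eps^2}\int_{\R^2}z\psi_\omega\,dx,\qquad
\psi_\omega(y+O_\theta x)=\re\sum_jV_j(\eps x)e^{ik_j\cdot x}.
\end{equation}
The Fourier transform of $\psi_\omega$ is supported in six discs of radius $O(\eps)$ around the points $\pm O_\theta k_j$. For two frames with the same angle, (\ref{cov}) gives
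\[
\EE g_\omega g_{\omega'}=\frac1{(\eps L)^2}\sum_j\sum_{k\in(2\pi/L)\Z^2}S(k)
\left|\widehat V_j\left(\frac{O_\theta^{-1}k-k_j}{\eps}\right)\right|^2\cos k\cdot(y-y').
\]
We may replace $S$ by $1$ with a uniform error $o(1)$. For $y=y'$ we have a Riemann sum with mesh $2\pi/(\eps L)$, and so $\EE g_\omega^2\to\|V\|^2=1$ uniformly in $\omega$. The union bound proves the upper estimate in (\ref{Ytail}).

For $y\ne y'$ the Poisson summation formula bounds the covariance by $o(1)+C\jb{\eps\operatorname{dist}(y,y')}^{-3}$, with the distance taken on $\T_L$. If $\theta,\theta'\in[0,\pi/6]$ differ by a large multiple of $\eps$, then the discs are disjoint and the covariance vanishes. Thus, for every $\beta\in(0,1)$, there are $n\ge c_\beta\eps L^2$ frames whose pairwise correlations are at most $\beta$. Slepian's inequality \cite{sle62} states that increasing the correlations of standard Gaussian variables makes their maximum stochastically smaller. Hence
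\[
\PP(Y_i>s)\ge\PP\left(\sqrt\beta\,G_0+\sqrt{1-\beta}\max_{1\le l\le n}G_l>\frac{s+o(1)}{\sigma}\right),
\]
where $G_0,\dots,G_n$ are independent standard Gaussian variables. The right-hand side is at least
\[
\frac14\min\left\{1,\ n\,\PP\left(G_1>\frac{s+o(1)}{\sigma\sqrt{1-\beta}}\right)\right\}.
\]
Since $\beta$ is arbitrary, this proves (\ref{Ytail}). The last statement follows by taking $\beta$ small, because $\max_lG_l/\sqrt{2\log n}\to1$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By the two lemmas, for every $s>0$ there is $\Lambda$ such that for each fixed $J$
\begin{equation}
\label{bad}
\PP(z\notin\CG(s,\Lambda,J))\le N\exp\left(-\frac{s^2+o(1)}{2\sigma^2}\right).
\end{equation}

We begin with part (ii), in which $2\sigma^2\log N\le s_*^2$. By Theorem~\ref{th:link}(i), the right-hand side of (\ref{bad}) bounds $\PP(\lambda_*\le\lambda)$ for every $s<s_*$. For $s>s_*$, Theorem~\ref{th:link}(ii), (\ref{Ytail}) and (\ref{bad}) give
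\[
\PP(\lambda_*\le\lambda)\ge\PP(Y_{i_0}\ge s_1)-\PP(z\notin\CG(s_2,\Lambda,J))
\ge N\exp\left(-\frac{s_1^2+o(1)}{2\sigma^2}\right),
\]
since $s_*\le s_1<s_2<s$. Letting $s\to s_*$ from both sides proves (ii).

For part (i), fix $t>0$ and determine $\eps$ from $2\sigma^2\log N=t^2$. Then $\eps\to0$ by (\ref{regime}), and $I=(s_*/t)^2\log N$. If $t<s_*$, we take $s\in(t,s_*)$. The probability (\ref{bad}) tends to zero, and hence $\PP(\lambda_*>\lambda)\to1$. If $s>s_*$ and $t\in(s_1,s_2)$, then the events $Y_{i_0}>s_1$ and $z\in\CG(s_2,\Lambda,J)$ both have probability tending to one. Hence $\PP(\lambda_*\le\lambda)\to1$. In both cases $t$ can be arbitrarily close to $s_*$, which proves (i).
\end{proof}

\section{Randomly placed dimples}
\label{sec:dimples}
In this section we prove Theorem~\ref{th:dimples}. We subtract from (\ref{dimples}) its expectation, which is a constant, and determine $\eps$ from $2\sigma^2\log N=t^2$ as above. Then $\eps^2$ is comparable to $(\delta^2\log L)^{1/3}$, and the hypothesis $\delta(\log L)^{11}\to0$ means that
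\begin{equation}
\label{small}
\eps^2(\log L)^7\to0 .
\end{equation}
The proof of Theorem~\ref{th:main}(i) used only Lemma~\ref{lem:sup} and the limits of the probabilities of the events $\{\max_{i\le J}Y_i\le s\}$ and $\{Y_{i_0}\le s_1\}$. We check that neither is affected.

\textbf{Step 1.} Let $g$ be a real function on $\T_L$, and let $\Xi$ be the centered sum $\sum_i\alpha_ig(x_i)$. Then
\[
\log\EE e^{\tau\Xi}=\varrho\int_{\T_L}\EE(e^{\tau\alpha g}-1-\tau\alpha g)\,dx\le C\tau^2\|g\|^2\qquad\text{if }|\tau|\,\|g\|_{L^\infty}\le1 .
\]
Consequently $(\EE|\Xi|^p)^{1/p}\le C(\sqrt p\,\|g\|+p\|g\|_{L^\infty})$. The real and imaginary parts of $Z$ and of its derivatives in Lemma~\ref{lem:sup} are of this form, where $g$ has $O(\eps^2L^2)$ Fourier modes, each of amplitude $O(\delta L^{-2}\jb k^{-5})$. Thus $\|g\|\le C\delta\eps\jb k^{-5}$ and $\|g\|_{L^\infty}\le C\delta\eps^2\jb k^{-5}$. For $p=\sigma^{-2}$ we have $p\eps^2\to0$ by (\ref{small}). Hence (\ref{moment}) holds for this $p$, and Lemma~\ref{lem:sup} remains valid.

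\textbf{Step 2.} We use the following theorem of Chernozhukov, Chetverikov and Kato \cite[Proposition 2.1]{cck17}, stated here without the normalizing factor $n^{-1/2}$. Let $\Xi_1,\dots,\Xi_n$ be independent centered random vectors in $\R^q$, with $n\ge4$ and $q\ge3$. Suppose that $b\sqrt n\ge1$, and that for all $l$ and $j$
\[
\sum_l\EE\Xi_{lj}^2\ge\tfrac12,\qquad\sum_l\EE|\Xi_{lj}|^3\le b,\qquad\sum_l\EE\Xi_{lj}^4\le b^2,\qquad\EE e^{|\Xi_{lj}|/b}\le2 .
\]
Then $\sum_l\Xi_l$ and the centered Gaussian vector with the same covariance assign to every product of closed intervals probabilities that differ by at most $C(b^2\log^7(nq))^{1/6}$.

We apply this to the vector with components $\sigma^{-1}(F^\omega,V^i)$, $\omega\in\Omega$, $i\le\max(J,i_0)$. Divide $\T_L$ into $n=\lceil L\rceil^2$ equal squares, and let $\Xi_l$ be the centered contribution of the dimples whose centers lie in the $l$th square. By (\ref{gomega}), a dimple at $x$ contributes at most $C\eps\jb{\eps\operatorname{dist}(x,y)}^{-3}$ to a component in the frame $(y,\theta)$. The number of dimples in a square is a Poisson variable with bounded mean. Therefore the sums of the third and fourth moments are $O(\eps)$ and $O(\eps^2)$, and the exponential condition holds with $b=C\eps$. The variances tend to one, as in Lemma~\ref{lem:max}. The error is thus $O((\eps^2\log^7L)^{1/6})$, which tends to zero by (\ref{small}). Both events in question are products of intervals, so their probabilities have the same limits as for the Gaussian field with covariance (\ref{cov}). \qed

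\section{Discussion}
\label{sec:disc}
Theorem~\ref{th:link} identifies the links of a weakly imperfect spherical shell. A link is a patch of diameter of order $\eps^{-1}$, together with an orientation of the triangle of wave vectors, resolved to within an angle $\eps$. There are about $\eps^2L^2$ patches and $\eps^{-1}$ orientations, which accounts for the number $N$.

The part of the imperfection that breaks the weakest link has height of order $\eps^4$. When $L$ is a power of $1/\delta$, this is much smaller than the typical height $\delta$ of the imperfection. Its danger lies in its coherence over many wavelengths. In Theorem~\ref{th:dimples} all dimples may even be identical. This regime is complementary to the one in \cite{dcayr25}, where the defects are few and their depth is comparable to the thickness.

If the cell is given the area of the whole sphere, then $L^2=4\pi\sqrt{12(1-\nu^2)}\,R/h$. Thus, at a fixed dimensionless level of imperfection, (\ref{law}) describes a statistical size effect of order $(\log(R/h))^{1/3}$.

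Our theorems concern the periodic shallow shell equations. We have not extended them to the closed sphere, to shells with an edge, or to three-dimensional elasticity. We also do not treat a loss of strength $1-\lambda_*$ of order one, and we do not identify the limit distribution of the fluctuations of $\lambda_*$ around (\ref{law}). The latter would presumably require a description of the minimizers in (\ref{gamma}). The value of $\gamma$ is characterized exactly by that problem, but we do not know it in closed form.

\appendix

\section{Proof of Theorem~\ref{th:L}}
\label{app:L}
A triple in $\CX$ may have infinite energy for two reasons: it need not decay in $X$, and its $j$th component need not decay along the line $k_j\cdot\xi=0$ of frequencies. We deal with the second by a commutator estimate, in the manner of Sj\"ostrand \cite{sjo95}, and with the first by the exponential weights of Combes and Thomas \cite{coth73}. Let $G=H_AW$.

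\subsection{Truncation in frequency}
Let $\eta$ be a smooth real radial function that equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. For $\rho\ge1$ the triple $W^\rho=\eta(D/\rho)W$ is bounded together with all its derivatives, and
\begin{equation}
\label{trunc}
H_AW^\rho=\eta(D/\rho)G+2Z^\rho,\qquad Z^\rho=\eta(D/\rho)B(A,W)-B(A,W^\rho).
\end{equation}

\begin{lemma}
\label{lem:comm}
As $\rho\to\infty$ we have $Z^\rho\to0$ in $\CS'$, and
\begin{equation}
\label{comm}
\sup_{\rho\ge1}\int\jb{k_j\cdot\xi}^{-2}\left((Z_j^\rho)^\sharp(\xi)\right)^2d\xi<\infty .
\end{equation}
\end{lemma}
\begin{proof}
It is enough to consider the part $Z$ of $Z^\rho_1$ that comes from $\overline{A_2W_3}$. By (\ref{prod}), $P_\xi Z$ is an integral over the frequencies $\xi'$ of $A_2$ and $\xi''$ of $W_3$. We use the linear coordinates
\[
t=k_1^\perp\cdot\xi,\quad r_1=k_1\cdot\xi,\quad r_2=k_2\cdot\xi',\quad r_3=k_3\cdot\xi'',\quad e=\xi+\xi'+\xi''
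\]
on $\R^6$. The integral is over $|e|\le3$. If $e=0$ and $r_1=r_2=r_3=0$, then $(\xi,\xi',\xi'')=t(k_1^\perp,k_2^\perp,k_3^\perp)$. Hence, on the domain of integration,
\[
\bigl||\xi|-|\xi''|\bigr|\le Cr,\qquad r=\jb{r_1}+\jb{r_2}+\jb{r_3}.
\]
On bounded functions with spectrum in the unit disc around $\xi$, the operator $\eta(D/\rho)$ differs from the number $\eta(\xi/\rho)$ by $O(1/\rho)$ in the $L^\infty$ operator norm. The same is true for $\xi''$. Since $\eta$ is radial, it follows that
\[
Z^\sharp(\xi)\le C\int_{|e|\le3}\iint\mathbf 1_{\{\min(|\xi|,|\xi''|)\le3\rho\}}\,
\frac{\min(1,r/\rho)}{\jb{r_2}^2\jb{r_3}^2}\,dr_2\,dr_3\,de .
\]
In particular, $Z^\sharp$ is bounded and tends to zero pointwise. Thus $Z\to0$ in $\CS'$ by (\ref{local}).

For fixed $r_1,r_2,r_3,e$ the indicator restricts $t$ to a set of length at most $12\rho$. Moreover,
\[
\rho\min\left(1,\frac{r^2}{\rho^2}\right)\le C\left(\min\left(\rho,\frac{\jb{r_1}^2}{\rho}\right)+\jb{r_2}+\jb{r_3}\right),
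\]
and $\int\jb{r_1}^{-2}\min(\rho,\jb{r_1}^2/\rho)\,dr_1\le C$. By Minkowski's inequality,
\[
\left(\iint\jb{r_1}^{-2}(Z^\sharp)^2\,dt\,dr_1\right)^{1/2}\le
C\iint\frac{(\jb{r_2}+\jb{r_3})^{1/2}}{\jb{r_2}^2\jb{r_3}^2}\,dr_2\,dr_3<\infty .\qedhere
\]
\end{proof}

\subsection{Localization in space}
Replacing $V$ by $iV$ changes the sign of $(B(A,V),V)$. The hypothesis of the theorem therefore gives $2|(B(A,V),V)|\le\|V\|_\CH^2$, first for $V\in C_c^\infty$ and then for Schwartz triples. Thus $H_A$ extends from Schwartz triples to an isomorphism $\CH\to\CH^*$, whose inverse has norm at most $1/c$.

Let $\mu(X)=e^{-\kappa\jb X}$, $0<\kappa<1$. The operator $H_{A,\kappa}=\mu H_A\mu^{-1}$ differs from $H_A$, in its $j$th component, by a first order operator in $\partial_j$ with coefficients of size $O(\kappa)$. Hence, for small $\kappa$, it is an isomorphism $\CH\to\CH^*$ whose inverse has norm at most $2/c$. The triple $\mu W^\rho$ is of Schwartz class, and by (\ref{trunc})
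\[
H_{A,\kappa}(\mu W^\rho)=\mu\,\eta(D/\rho)G+2\mu Z^\rho .
\]
The squared norm of a triple $u$ in $\CH^*$ is comparable to $\sum_j\int\jb{k_j\cdot\xi}^{-2}\|P_\xi u_j\|^2d\xi$, and $\jb{k_j\cdot\xi}^{-1}\le C\jb{\xi-\xi'}\jb{k_j\cdot\xi'}^{-1}$. Therefore (\ref{local}), Young's inequality and (\ref{comm}) show that, for fixed $\kappa$, the triples $\mu Z^\rho$ are bounded in $\CH^*$. They tend to zero in $\CS'$, and so they tend to zero weakly in $\CH^*$. Letting $\rho\to\infty$ we conclude that $\mu W=H_{A,\kappa}^{-1}(\mu G)$, and hence
\[
\|\mu W\|_\CH\le\frac2c\|G\| .
\]
The bound does not depend on $\kappa$. Letting $\kappa\to0$ we obtain $W\in\CH$. \qed

\end{document}
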